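\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\upar}{u_\parallel}
\newcommand{\uperp}{u_\perp}
\newcommand{\Zpar}{Z_\parallel}
\newcommand{\Zperp}{Z_\perp}
\newcommand{\loge}{\lvert\log\eps\rvert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of the Eyring--Kramers law\\ for nonquadratic saddles}
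\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berglund and Gentz determined the prefactor in the Eyring--Kramers law when the
Hessian of the potential is singular at the relevant saddle. Their central
result expresses the capacity between two wells as a ratio of two Laplace
integrals. We prove this formula by applying the Cauchy--Schwarz inequality in
a fixed box around the saddle, and the ordinary Poincar\'e inequality in the
wells. No information on the equilibrium potential is needed. The argument does
not depend on the number of stationary points in the box. It therefore also
yields the crossover formulas for transversal and longitudinal pitchfork
bifurcations and for a double-zero eigenvalue, with the original error terms.
A direct derivation of the mean transition times is included.
\end{abstract}

\leftline{\small{\it Mathematics Subject Classification.\/}
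60J45, 31C15 (primary), 60J60, 37H20 (secondary)}

\tableofcontents

\section{Introduction}

Let $x_t$ be the diffusion in $\R^d$ governed by
\begin{equation}\label{sde}
\mathrm{d}x_t=-\nabla V(x_t)\dd t+\sqrt{2\eps}\dd W_t\;.
\end{equation}
For small $\eps$, it passes only rarely from one well of the potential $V$ to
another. If it starts in a local minimum $x$ and has to cross a saddle $z$ with
unstable eigenvalue $\lambda_1$, the law of Eyring~\cite{Eyr} and
Kramers~\cite{Kra} gives the mean transition time as
\begin{equation}\label{EK}
\E^x\{\tau\}\simeq\frac{2\pi}{|\lambda_1|}
\sqrt{\frac{|\det\nabla^2V(z)|}{\det\nabla^2V(x)}}\;\e^{[V(z)-V(x)]/\eps}\;.
\end{equation}
The exponent is explained by the theory of large deviations~\cite{FW}. The
prefactor was established by Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK},
who reduced the problem to the computation of a capacity. A semiclassical
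treatment is given in~\cite{HKN}.

Formula~\eqref{EK} loses its meaning when $\nabla^2V(z)$ is singular, as
happens at a bifurcation. Berglund and Gentz~\cite{BG} found what replaces it.
If $V$ is close to $V(z)-\upar(t)+\uperp(w)$ in suitable coordinates
$(t,w)\in\R\times\R^{d-1}$, then the capacity between the wells is
\begin{equation}\label{central}
\capa_A(B)\simeq\eps\,
\frac{\int\e^{-\uperp(w)/\eps}\dd w}{\int\e^{-\upar(t)/\eps}\dd t}\;
\e^{-V(z)/\eps}\;.
\end{equation}
The difficult half is the lower bound. In~\cite{BEGK,BG} it requires pointwise
control of the equilibrium potential on the faces of a box shrinking with
$\eps$. This control rests on a renewal inequality, on elliptic regularity
theory, and on preliminary upper and lower bounds for capacities. Avelin, Julin
and Viitasaari~\cite{AJV} later derived~\eqref{central} for convex $\upar$ and
$\uperp$ from a description of the capacity by geodesics and minimal cuts, also
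using pointwise elliptic estimates. Networks of saddles are treated
in~\cite{AJ}, and a spectral counterpart in~\cite{Del}.

In this note we prove~\eqref{central} without using the equilibrium potential
or any differential equation. We take a box which does not shrink, so that its
ends lie a fixed distance below the saddle. By the unweighted Poincar\'e
inequality, \emph{every} competitor in the variational problem is then close to
$1$ at one end and to $0$ at the other, with an error that is exponentially
small relative to its own energy. An integration by parts and the
Cauchy--Schwarz inequality give the sharp lower bound. The shape of $\upar$ and
$\uperp$ plays no part, so a single estimate covers one saddle, two saddles in
parallel, two saddles in series, and the crossovers between these cases.

The ingredients have precedents. The test function for the upper bound is that
of~\cite{BEGK,BG}. The lower bound is a form of Thomson's principle for a flow
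with sources, as in~\cite{Seo,Ber}, where the source term is paired with the
equilibrium potential. Menz and Schlichting~\cite{MS} combine Poincar\'e
inequalities in the wells with an estimate for a difference of means. Closest
in method is the recent work of Wang and Zhu~\cite{WZ} on singular wells. They
use an anchored Poincar\'e inequality below the barrier, like
Lemma~\ref{lem_P} here, and a fixed neighbourhood of the saddle. Their
potential is analytic, their saddle is nondegenerate, and their error is
$o(1)$, obtained by shrinking the neighbourhood afterwards. Our contribution is
to arrange these ideas into one quantitative estimate, Theorem~\ref{thm_prod},
which holds for degenerate saddles and uniformly through bifurcations.

Section~\ref{sec_saddles} describes the geometry near a saddle.
Section~\ref{sec_cap} states the capacity formula and its consequences for
transition times, and Section~\ref{sec_bif} states the results on bifurcations.
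These are proved in Section~\ref{sec_proofs}. The proof of~\eqref{central}
consists of Lemma~\ref{lem_neck} and
Sections~\ref{ssec_up}--\ref{ssec_nonquad}. As in the theorems of~\cite{BG},
the normal form at the saddle is a hypothesis. We do not revisit the
classification of saddles or the particle-chain examples given there.

\section{Geometry of nonquadratic saddles}\label{sec_saddles}

Throughout, $d\geq2$ and $V$ is at least of class $\mathcal C^3$, with
\begin{equation}\label{confining}
V(x)\to\infty\ \text{ as }|x|\to\infty\;,\qquad
\int\e^{-V(x)}\dd x<\infty\;.
\end{equation}
The sets $A$ and $B$ are closures of nonempty bounded open sets with
$\mathcal C^1$ boundary. We write $\cB_\delta(x)$ for a closed ball and $|A|$
for Lebesgue measure. The letters $c$ and $C$ denote positive constants which
do not depend on $\eps$, and $\eps$ is always small.

\subsection{Gates}

\begin{definition}\label{def_gate}
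A point $z$ is \emph{the gate} between $A$ and $B$ if these sets lie in
connected components $O_-$ and $O_+$ of $\{V<V(z)\}$, respectively, such that
\begin{enumerate}
\item[(G1)] $z\in\partial O_-\cap\partial O_+$;
\item[(G2)] $O_-$ and $O_+$ lie in different connected components of
$\{V\leq V(z)\}\setminus\{z\}$.
\end{enumerate}
\end{definition}

This is the hypothesis $G(A,B)=\{z\}$ of~\cite{BG}, which is phrased there in
terms of paths. Paths and connected sets give the same condition (G2) whenever
the set in question is locally path-connected. In general (G2) is the version
that is needed: the separating layer used in~\cite[Section~5.1]{BG} exists only
if it holds.

\subsection{Necks}

Let $D\subset\R^{d-1}$ be a closed ball centred at $0$, let $0<b<a/2$, and let
$Q=[-a,a]\times D$, with points $y=(t,w)$. Let $\ph$ be a diffeomorphism from a
neighbourhood of $Q$ onto an open set disjoint from $A\cup B$. We define a
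\emph{slab}, its two \emph{faces}, and the two \emph{ends} of the box by
\[
S=\ph([-b,b]\times D)\;,\qquad F_\pm=\ph(\{\pm b\}\times D)\;,\qquad
E_\pm=\ph(\{a/2\leq\pm t\leq a\}\times D)\;.
\]

\begin{definition}\label{def_neck}
The chart $\ph$ is a \emph{neck} between $A$ and $B$ at height $H$ if the
following holds for some $\eta>0$, with $K=\{V\leq H+\eta\}$.
\begin{enumerate}
\item[(N1)] There are bounded connected Lipschitz domains
$U_-\supset A\cup E_-$ and $U_+\supset B\cup E_+$ on which $V\leq H-\eta$.
\item[(N2)] $K$ does not meet $\ph([-b,b]\times\partial D)$, and
$K\setminus\Int S$ is covered by two disjoint open sets
$W_-\supset A\cup(K\cap F_-)$ and $W_+\supset B\cup(K\cap F_+)$.
\end{enumerate}
\end{definition}

Thus the ends are joined to $A$ and $B$ below the height $H$, and there is no
low route around the slab. Both conditions persist if $A$ or $B$ is made
smaller. By compactness they also persist, with the same $Q$, $U_\pm$, $W_\pm$
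and with $\eta/2$ in place of $\eta$, under small changes of $H$, of $\ph$ in
$\mathcal C^1$, and of $V$ in the locally uniform topology, provided $K$ stays
in a fixed bounded set.

\begin{lemma}\label{lem_neck}
Let $z$ be the gate between $A$ and $B$. Let $\ph$ be a smooth chart with
$\ph(0)=z$ and
\[
V\circ\ph(t,w)=V(z)-\upar(t)+\uperp(w)+o\bigl(\upar(t)+\uperp(w)\bigr)
\qquad\text{as }(t,w)\to0\;.
\]
Assume that $\upar(t)\sim ct^m$ with $m\geq2$ even, that $V\in\mathcal C^m$,
and that $\uperp$ is continuous, zero at $0$ and positive elsewhere near $0$.
Then, possibly after replacing $t$ by $-t$, the chart $\ph$ is a neck at height
$V(z)$ on some arbitrarily small boxes.
\end{lemma}

\begin{proof}
Let $V(z)=0$ and $\tilde V=V\circ\ph$. We first show that near the origin
\begin{equation}\label{monotone}
t\,\partial_t\tilde V<0\qquad\text{on }\{\tilde V\leq0\}\setminus\{0\}\;.
\end{equation}
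On this set $\uperp(w)\leq2\upar(t)$, and in particular $t\neq0$. As
$(t,w)\to0$ within it, the function
$f(\tau)=t^{-m}[\tilde V(\tau t,w)-\uperp(w)]+c\tau^m$ therefore tends to $0$
uniformly on $[0,1]$, while $f^{(m)}$ stays bounded. By interpolation
$f'(1)\to0$. This means $t^{1-m}\partial_t\tilde V\to-cm$, which
proves~\eqref{monotone}.

Choose $a$ small, then $D$ so small that $V<0$ on $E_\pm$, and then $b$ so
small that $\tilde V>0$ on $[-b,b]\times\partial D$. By~\eqref{monotone}, a
point of $Q\setminus\{0\}$ with $\tilde V\leq0$ can be moved along its $t$-line
to the end on its own side, with $\tilde V$ strictly decreasing. Hence by (G1)
each of $O_\pm$ contains one end, say $E_\pm\subset O_\pm$. Exhausting $O_\pm$
by relatively compact smooth domains gives (N1).

Now let $K=\{V\leq0\}$. The same motion joins $K\cap F_\pm$ to $O_\pm$ within
$K\setminus\{z\}$. By (G2), no connected subset of $K\setminus\Int S$ meets
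both $A\cup(K\cap F_-)$ and $B\cup(K\cap F_+)$. If no connected subset of a
compact metric space meets both of two closed sets, the space splits into
disjoint compact parts containing one each~\cite[(I.9.3)]{Why}. Disjoint
neighbourhoods $W_\pm$ of these parts satisfy (N2) for $\eta=0$, and hence, by
compactness, for small $\eta>0$.
\end{proof}

\section{Capacities and first-passage times}\label{sec_cap}

\subsection{A product formula}

By the Dirichlet principle, the capacity of $A$ and $B$ is
\begin{equation}\label{Dirichlet}
\capa_A(B)=\inf_h\Phi(h)\;,\qquad
\Phi(h)=\eps\int|\nabla h|^2\,\e^{-V/\eps}\dd x\;.
\end{equation}
The infimum runs over the \emph{admissible} functions, namely those
$h\in H^1_{\mathrm{loc}}$ with $h=1$ on $A$ and $h=0$ on $B$. We allow $A$ and
$B$ to depend on $\eps$, as long as they stay in fixed compact subsets of their
wells and $|A|,|B|\geq\eps^N$ for some fixed $N$.

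Given a neck $\ph$ at height $H$, we write the potential on $Q$ as
\begin{equation}\label{decomp}
V\circ\ph(t,w)=H-\upar(t)+\uperp(w)+R(t,w)\;,
\end{equation}
and we set
\[
u=\upar+\uperp\;,\qquad G=(\mathrm D\ph)^T\mathrm D\ph\;,\qquad
\ell=(2d+2)\,\eps\loge\;.
\]

\begin{theorem}[Product formula]\label{thm_prod}
Assume that $\upar$ and $\uperp$ are Lipschitz with minimum $0$, that
$\upar\geq\ell$ for $|t|\geq b$, and that $|R|\leq u/2+\eps$ on $Q$. Assume
also that
\[
\kappa=\sup_{\{u<\ell\}}\bigl(|R|/\eps+\|G-\Id\|\bigr)
\]
remains bounded. Then
\begin{equation}\label{prod}
\capa_A(B)=\eps\,\frac{\Zperp}{\Zpar}\,\e^{-H/\eps}
\bigl[1+\cO(\kappa+\eps)\bigr]\;,
\end{equation}
where $\Zpar=\int_{-b}^b\e^{-\upar/\eps}\dd t$ and
$\Zperp=\int_D\e^{-\uperp/\eps}\dd w$.
\end{theorem}

The constants depend only on $N$, $Q$, $b$, $U_\pm$, $\eta$, and on bounds for
$\kappa$, $|K|$, $(\mathrm D\ph)^{\pm1}$, $\sup_K|\nabla V|$ and the Lipschitz
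constants. In particular, the potential may depend on $\eps$ or on other
parameters, and $\upar$ and $\uperp$ may have several minima.

\subsection{Capacities for singular saddles}

We say that $V$ has the \emph{normal form} $P$ of order $r$ at $z$ if
$V\in\mathcal C^{r+1}$ and there is a polynomial map $\ph$, with $\ph(0)=z$ and
$\mathrm D\ph(0)$ orthogonal, such that
$V\circ\ph(y)=V(z)+P(y)+\cO(|y|^{r+1})$. The next statement is the central
result of~\cite{BG}.

\begin{theorem}\label{thm_main}
Let $z$ be the gate between $A$ and $B$, with normal form of order $r\geq2$
\[
-u_1(y_1)+u_2(y')+\frac12\sum_{j=q+1}^d\lambda_jy_j^2\;,\qquad
y'=(y_2,\dots,y_q)\;,\quad\lambda_j>0\;.
\]
Assume that the polynomials $u_1$ and $u_2$ vanish at $0$, and that
\begin{equation}\label{growth}
u_1(y_1)/|y_1|^{r+1}\to+\infty\;,\qquad u_2(y')/|y'|^{r+1}\to+\infty
\qquad\text{at the origin.}
\end{equation}
Choose $\delta_1(\eps)$ and $\delta_2(\eps)$ such that, in a fixed
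neighbourhood of $0$, we have $u_1\geq\ell$ for $|y_1|\geq\delta_1$ and
$u_2\geq\ell$ for $|y'|\geq\delta_2$. If
$\delta=\delta_1+\delta_2+\ell^{1/2}$ satisfies $\delta^{r+1}=\cO(\eps)$, then
\begin{equation}\label{main}
\capa_A(B)=\eps\,
\frac{\displaystyle\int_{\cB_{\delta_2}(0)}\e^{-u_2(y')/\eps}\dd y'}
{\displaystyle\int_{-\delta_1}^{\delta_1}\e^{-u_1(y_1)/\eps}\dd y_1}
\prod_{j=q+1}^d\sqrt{\frac{2\pi\eps}{\lambda_j}}\;\e^{-V(z)/\eps}
\Bigl[1+\cO\Bigl(\delta+\frac{\delta^{r+1}}{\eps}\Bigr)\Bigr]\;.
\end{equation}
\end{theorem}

For a fixed potential, the growth conditions
of~\cite[Sections~5.1 and~5.2]{BG} imply~\eqref{growth}. The relative error is
the one obtained there, which is informative only if $\delta^{r+1}=\cO(\eps)$.
For $p=2$, the following corollary gives the three theorems of
\cite[Section~3]{BG} on saddles of codimension $1$ and $2$.

\begin{cor}\label{cor_explicit}
Let $z$ be the gate between $A$ and $B$, with a normal form $P$ of order
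$2p\geq4$. In each of the following cases,
\[
\capa_A(B)=\mathcal K\,\eps^{d/2}\,\e^{-V(z)/\eps}
\bigl[1+\cO\bigl(\eps^{1/2p}\loge^{(2p+1)/2p}\bigr)\bigr]\;.
\]
Here $C_{2p}$, $|\lambda_1|$ and the $\lambda_j$ under the sums are positive.
\begin{enumerate}
\item If $P=-C_{2p}y_1^{2p}+\frac12\sum_{j\geq2}\lambda_jy_j^2$, then
\[
\mathcal K=\frac{p\,C_{2p}^{1/2p}}{\Gamma(1/2p)}
\sqrt{\frac{(2\pi)^{d-1}}{\lambda_2\cdots\lambda_d}}\;\eps^{(p-1)/2p}\;.
\]
\item If
$P=-\frac12|\lambda_1|y_1^2+C_{2p}y_2^{2p}+\frac12\sum_{j\geq3}\lambda_jy_j^2$,
then
\[
\mathcal K=\frac{\Gamma(1/2p)}{p\,C_{2p}^{1/2p}}
\sqrt{\frac{(2\pi)^{d-3}|\lambda_1|}{\lambda_3\cdots\lambda_d}}\;
\eps^{-(p-1)/2p}\;.
\]
\item If
$P=-\frac12|\lambda_1|y_1^2+k(\theta)\rho^{2p}
+\frac12\sum_{j\geq4}\lambda_jy_j^2$, where $(\rho,\theta)$ are polar
coordinates for $(y_2,y_3)$ and $k>0$, then
\[
\mathcal K=\frac{\Gamma(1/p)}{2p}
\int_0^{2\pi}\frac{\mathrm d\theta}{k(\theta)^{1/p}}\,
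\sqrt{\frac{(2\pi)^{d-4}|\lambda_1|}{\lambda_4\cdots\lambda_d}}\;
\eps^{-(p-1)/p}\;.
\]
\end{enumerate}
\end{cor}

\subsection{Transition times}

Let $\tau_B$ be the first-hitting time of $B$ for~\eqref{sde}. Let
$\overline V(y,B)$ be the infimum, over all paths from $y$ to $B$, of the
maximum of $V$ along the path.

\begin{theorem}\label{thm_time}
In the setting of Theorem~\ref{thm_main}, assume that $V$ attains its minimum
over $O_-$ at a single point $x$, that $\nabla^2V(x)$ is positive definite, and
that
\begin{equation}\label{notrap}
\overline V(y,B)-V(y)<V(z)-V(x)\qquad
\text{for all $y\neq x$ with $V(y)\leq V(x)$\;.}
\end{equation}
Then
\begin{equation}\label{time}
\E^x\{\tau_B\}=\frac{(2\pi\eps)^{d/2}}{\sqrt{\det\nabla^2V(x)}}\,
\frac{\e^{-V(x)/\eps}}{\capa_{\cB_\eps(x)}(B)}
\bigl[1+\cO(\eps^{1/2})\bigr]\;.
\end{equation}
\end{theorem}

Condition~\eqref{notrap} prevents the process from spending most of the time
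$\tau_B$ in another well. Such a condition is implicit in~\cite{BG}, where the
numerator of~\eqref{time} is quoted from~\cite{BEGK}; the latter work requires
$B$ to contain the other minima that are at least as low as $x$. For $p=2$,
inserting Corollary~\ref{cor_explicit} into~\eqref{time} gives the
Eyring--Kramers laws of~\cite{BG}, with prefactors of order $\eps^{-1/4}$,
$\eps^{1/4}$ and $\eps^{1/2}$.

\section{Bifurcations}\label{sec_bif}

Now let $V=V_\gamma$ depend continuously on a parameter, in the topology of
$\mathcal C^5_{\mathrm{loc}}$, and be bounded below by a fixed function
satisfying~\eqref{confining}. Assume that the origin is stationary for all
$\gamma$, and is the gate between $A$ and $B$ for $\gamma=\gamma^\star$. The
normal forms below are taken at the origin and have order $4$. Their
coefficients are continuous in $\gamma$, and their charts have bounded degree
and coefficients. We put
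\[
\delta(\mu)=\biggl[\frac{\eps\loge}
{\max\{|\mu|,(\eps\loge)^{1/2}\}}\biggr]^{1/2}\;.
\]
The two theorems of this section are those of~\cite[Section~4]{BG}. They hold
uniformly for $\gamma$ in a neighbourhood of $\gamma^\star$ that does not
depend on $\eps$. So does~\eqref{time}, if the hypotheses on $x$ in
Theorem~\ref{thm_time} are met at $\gamma^\star$. The transition times
therefore follow, with the same relative errors.

\subsection{Symmetric pitchfork bifurcations}

The \emph{transversal} and the \emph{longitudinal} pitchfork have the
respective normal forms
\begin{align}
&\tfrac12\lambda_1y_1^2+\tfrac12\lambda_2y_2^2+C_4y_2^4
+\tfrac12\textstyle\sum_{j\geq3}\lambda_jy_j^2\;,
&&\lambda_1<0\;,\quad\lambda_2(\gamma^\star)=0\;,\label{nfT}\\
&\tfrac12\lambda_1y_1^2-C_4y_1^4
+\tfrac12\textstyle\sum_{j\geq2}\lambda_jy_j^2\;,
&&\lambda_1(\gamma^\star)=0\;,\label{nfL}
\end{align}
where $C_4$ and the remaining $\lambda_j$ are positive. We call the direction
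of the vanishing eigenvalue \emph{soft}, and assume that near the origin $V$ is
invariant under the reflection which reverses it. Set $\lambda=\lambda_2$
in~\eqref{nfT} and $\lambda=-\lambda_1$ in~\eqref{nfL}. For $\lambda\geq0$, let
$z=0$ and $\Psi=\Psi_+$. For $\lambda<0$, two saddles $z_\pm$ split off the
origin as mirror images of each other, and we let $z=z_+$ and $\Psi=\Psi_-$.
Here, in terms of modified Bessel functions,
\begin{align*}
\Psi_+(\alpha)&=\sqrt{\frac{\alpha(1+\alpha)}{8\pi}}\;\e^{\alpha^2/16}
K_{1/4}\Bigl(\frac{\alpha^2}{16}\Bigr)\;,\\
\Psi_-(\alpha)&=\sqrt{\frac{\pi\alpha(1+\alpha)}{32}}\;\e^{-\alpha^2/64}
\bigl[I_{-1/4}+I_{1/4}\bigr]\Bigl(\frac{\alpha^2}{64}\Bigr)\;.
\end{align*}
Both functions extend continuously to $\alpha=0$, with value
$\Gamma(1/4)/(2^{5/4}\sqrt\pi)$. At infinity they tend to $1$ and $2$,
respectively.

\begin{theorem}\label{thm_pitch}
Let $\mu_1\leq\dots\leq\mu_d$ be the eigenvalues of $\nabla^2V(z)$. Let
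$\mu=\mu_2$ in the transversal case and $\mu=|\mu_1|$ in the longitudinal case,
and let $\alpha=\mu/(2\eps C_4)^{1/2}$. Then
\[
\capa_A(B)=\mathcal K\,\eps^{d/2}\,\e^{-V(z)/\eps}
\bigl[1+\cO\bigl(\delta(\mu)\loge\bigr)\bigr]\;,
\]
where, respectively,
\[
\mathcal K=\sqrt{\frac{(2\pi)^{d-2}|\mu_1|}
{[\mu+(2\eps C_4)^{1/2}]\,\mu_3\cdots\mu_d}}\;\Psi(\alpha)
\qquad\text{or}\qquad
\mathcal K=\sqrt{\frac{(2\pi)^{d-2}[\mu+(2\eps C_4)^{1/2}]}
{\mu_2\cdots\mu_d}}\;\frac1{\Psi(\alpha)}\;.
\]
\end{theorem}

\subsection{A double-zero eigenvalue}

With polar coordinates $(\rho,\theta)$ for $(y_2,y_3)$, the last normal form is
\begin{equation}\label{nfD}
\tfrac12\lambda_1y_1^2+\tfrac12\lambda_2\rho^2+k(\theta)\rho^4
+\tfrac12\textstyle\sum_{j\geq4}\lambda_jy_j^2\;,\qquad
\lambda_1<0\;,\quad\lambda_2(\gamma^\star)=0\;,
\end{equation}
where $k$ and $\lambda_4,\dots,\lambda_d$ are positive. Let
$\Theta(\alpha)=\frac12\e^{\alpha^2/8}\int_{\alpha/2}^\infty\e^{-t^2/2}\dd t$.
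In the notation of~\cite{BG}, this is $\Theta_+(\alpha)/(1+\alpha)$ for
$\alpha\geq0$ and $\e^{\alpha^2/8}\Theta_-(-\alpha)$ for $\alpha<0$.

\begin{theorem}\label{thm_double}
For $\lambda_2\geq-(\eps\loge)^{1/2}$,
\begin{multline*}
\capa_A(B)=\sqrt{\frac{(2\pi)^{d-4}|\lambda_1|}{\lambda_4\cdots\lambda_d}}
\int_0^{2\pi}\Theta\Bigl(\frac{\lambda_2}{(2\eps k(\theta))^{1/2}}\Bigr)
\frac{\mathrm d\theta}{(2\eps k(\theta))^{1/2}}\\
\times\eps^{d/2}\,\e^{-V(0)/\eps}
\bigl[1+\cO\bigl(\delta(\lambda_2)\loge\bigr)\bigr]\;.
\end{multline*}
\end{theorem}

\section{Proofs}\label{sec_proofs}

In the two bounds below, $\ph$ is a neck at height $H=0$, and
$\tilde V=V\circ\ph$. The change of variables produces the factors
\[
g_+=(G^{-1})_{11}\sqrt{\det G}\;,\qquad g_-=G_{11}/\sqrt{\det G}\;.
\]
Both are bounded on $Q$, and equal to $1+\cO(\|G-\Id\|)$.

\subsection{Upper bound on the capacity}\label{ssec_up}

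\begin{prop}[Upper bound]\label{prop_up}
For every bounded probability density $f$ on $[-b,b]$,
\[
\frac{\capa_A(B)}{\eps}\leq
\int_{[-b,b]\times D}f(t)^2\,g_+\,\e^{-\tilde V/\eps}\dd y
+C\bigl(1+\|f\|_\infty^2\bigr)\e^{-\eta/3\eps}\;.
\]
\end{prop}

\begin{proof}
On $\{V<\eta\}$, let $h_0$ be equal to $\int_t^bf$ in $S$, to $1$ in
$W_-\setminus S$, and to $0$ in $W_+\setminus S$. By (N2), these pieces meet
only along the faces, where they agree. So $h_0$ is locally Lipschitz. Take a
smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\eta/3]$ and to $0$ on
$[2\eta/3,\infty)$. Then $h=\chi(V)h_0$, extended by zero, is admissible. On
$\{V\leq\eta/3\}$ we have $\nabla h=\nabla h_0$, which gives the first term.
Elsewhere $\nabla h$ is supported in $K$ and bounded by $C(1+\|f\|_\infty)$,
which gives the second.
\end{proof}

\subsection{Lower bound on the capacity}\label{ssec_low}

\begin{lemma}\label{lem_P}
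Let $U$ be a bounded connected Lipschitz domain on which $V\leq M$. If
$h\in H^1_{\mathrm{loc}}(\R^d)$ vanishes on a set $X\subset U$ of positive
measure, then
\[
\int_Uh^2\dd x\leq\frac{C_U}{|X|}\,\e^{M/\eps}\,\frac{\Phi(h)}{\eps}\;.
\]
\end{lemma}

\begin{proof}
Let $\bar h$ be the mean of $h$ on $U$. Since
$|X|\bar h^2\leq\int_U(h-\bar h)^2$, we have
$\int_Uh^2\leq(1+|U|/|X|)\int_U(h-\bar h)^2$. By Poincar\'e's inequality, the
last integral is at most $C\int_U|\nabla h|^2\leq C\e^{M/\eps}\Phi(h)/\eps$.
\end{proof}

\begin{prop}[Lower bound]\label{prop_low}
For every bounded probability density $p$ on $D$,
\[
\Bigl(\frac{\eps}{\capa_A(B)}\Bigr)^{1/2}\leq
\Bigl(\int_Qp(w)^2\,g_-\,\e^{\tilde V/\eps}\dd y\Bigr)^{1/2}
+C\|p\|_\infty\,\eps^{-N/2}\,\e^{-\eta/2\eps}\;.
\]
\end{prop}

\begin{proof}
Let $h$ be any admissible function with $\Phi(h)<\infty$, and put
$\tilde h=h\circ\ph$. The function $\psi(t)=\min\{1,2(a-|t|)/a\}$ vanishes at
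$\pm a$. Its slope is $2/a$ on the left end, $-2/a$ on the right end, and zero
in between. Integration by parts in $t$ therefore gives, with all integrals
taken within $Q$,
\begin{equation}\label{key}
1=-\int\psi\,p\,\partial_t\tilde h\dd y
+\frac2a\int_{t\leq-a/2}p\,(1-\tilde h)\dd y
+\frac2a\int_{t\geq a/2}p\,\tilde h\dd y\;.
\end{equation}
We have $|\partial_t\tilde h|\leq G_{11}^{1/2}\,|\nabla h|\circ\ph$ and
$\mathrm dx=\sqrt{\det G}\dd y$. By the Cauchy--Schwarz inequality, the first
term is thus at most
\[
\Bigl(\frac{\Phi(h)}\eps\Bigr)^{1/2}
\Bigl(\int_Qp^2g_-\,\e^{\tilde V/\eps}\dd y\Bigr)^{1/2}\;.
\]
By (N1) and Lemma~\ref{lem_P}, applied to $1-h$ on $U_-$ and to $h$ on $U_+$,
the other two terms are at most
$C\|p\|_\infty\eps^{-N/2}\e^{-\eta/2\eps}(\Phi(h)/\eps)^{1/2}$. It remains to
take the infimum over $h$.
\end{proof}

\subsection{Nonquadratic saddles}\label{ssec_nonquad}

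\begin{proof}[\sc Proof of Theorem~\ref{thm_prod}]
We may take $H=0$. Since $\upar$ and $\uperp$ are Lipschitz with minimum $0$,
\begin{equation}\label{Zbounds}
c\eps\leq\Zpar\leq C\;,\qquad c\eps^{d-1}\leq\Zperp\leq C\;.
\end{equation}
Apply the two propositions with $f=\e^{-\upar/\eps}/\Zpar$ and
$p=\e^{-\uperp/\eps}/\Zperp$. By~\eqref{Zbounds}, their additive errors are
exponentially small, while $\Zperp/\Zpar$ lies between two powers of $\eps$.
The integrands become
\[
\Zpar^{-2}\,g_+\,\e^{-(u+R)/\eps}\qquad\text{and}\qquad
\Zperp^{-2}\,g_-\,\e^{-(u-R)/\eps}\;.
\]
On the set $\{u<\ell\}$, which lies in $[-b,b]\times D$, we have
$g_\pm\e^{\mp R/\eps}=1+\cO(\kappa)$. On the rest of $Q$, both $\e^{-u/\eps}$
and $\e^{-(u\pm R)/\eps}$ are at most $\e^{1-\ell/2\eps}=\cO(\eps^{d+1})$.
Since $\Zpar\Zperp\geq c\eps^d$, it follows that
\[
\int_Qg_\pm\,\e^{-(u\pm R)/\eps}\dd y
=\Zpar\Zperp\bigl[1+\cO(\kappa+\eps)\bigr]\;.
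\]
The upper and the lower bound now both reduce to~\eqref{prod}.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm_main}]
Take $\upar=u_1$ and $\uperp=u_2+\frac12\sum_{j>q}\lambda_jy_j^2$.
By~\eqref{growth}, the lowest term of $u_1$ is $ct^m$ with $m\leq r$ even, and
$R=\cO(|y|^{r+1})=o(u)$. Lemma~\ref{lem_neck} provides a neck, on a box so
small that $|R|\leq u/2$. Where $u<\ell$ we have $|y|\leq C\delta$. Since
$G=\Id+\cO(|y|)$, Theorem~\ref{thm_prod} applies with
$\kappa=\cO(\delta+\delta^{r+1}/\eps)$. To pass from~\eqref{prod}
to~\eqref{main}, we change the domains of integration only by bounded sets on
which the integrand is at most $\eps^{2d+2}$, and by Gaussian tails.
By~\eqref{Zbounds}, this costs a factor $1+\cO(\eps)$.
\end{proof}

\begin{proof}[\sc Proof of Corollary~\ref{cor_explicit}]
Use Theorem~\ref{thm_main} with $r=2p$ and $\delta_1,\delta_2$ large multiples
of $(\eps\loge)^{1/2p}$. The integrals may then be extended to the whole space,
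where
\[
\int_\R\e^{-kt^{2p}/\eps}\dd t
=\frac{\Gamma(1/2p)}p\Bigl(\frac\eps k\Bigr)^{1/2p}\;,\qquad
\int_0^\infty\e^{-k\rho^{2p}/\eps}\rho\dd\rho
=\frac{\Gamma(1/p)}{2p}\Bigl(\frac\eps k\Bigr)^{1/p}\;.\qedhere
\]
\end{proof}

\subsection{Bifurcations}

For each $\gamma$ we shall exhibit a decomposition~\eqref{decomp} in a
polynomial chart $\ph$ of bounded degree and coefficients. Up to additive
constants which make their minima zero, $\upar$ and $\uperp$ will be
polynomials of the shape occurring in the normal form. As
$\gamma\to\gamma^\star$, their coefficients will tend to those of the normal
form at $\gamma^\star$, while $\ph(0)\to0$ and $H\to V_{\gamma^\star}(0)$. We
denote by $r(y)$ the distance from $y$ to a set of one or two points, which
tend to $0$ as well. For such decompositions, uniformity is settled once and
for all.

\begin{lemma}\label{lem_unif}
Assume that, in a fixed neighbourhood of $0$,
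\begin{equation}\label{crit}
|R|\leq Cr\,(u+\ell)\;,\qquad\|G-\Id\|\leq Cr\;,\qquad
r\leq C\delta(\mu)\ \text{ where }u<\ell\;,
\end{equation}
for some bounded $\mu=\mu(\gamma)$. Then~\eqref{prod} holds with integrals over
$\R$ and $\R^{d-1}$, and with error $\cO(\delta(\mu)\loge)$, uniformly in those
$(\gamma,\eps)$ near $(\gamma^\star,0)$ which satisfy~\eqref{crit}.
\end{lemma}

\begin{proof}
It suffices to prove the estimate along a subsequence of any given sequence
$(\gamma,\eps)\to(\gamma^\star,0)$. We may thus assume that the charts
converge. In the limit $G(0)=\Id$ and $|R|\leq C|y|u$. By
Lemma~\ref{lem_neck}, the limiting chart is a neck for $V_{\gamma^\star}$ on a
small box. By the persistence noted after Definition~\ref{def_neck}, all but
finitely many of the charts are necks on the same box, with the same $U_\pm$
and a common $\eta$.

Where $u\geq\ell$ we have $|R|\leq2Cru\leq u/2$, because the box is small.
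Where $u<\ell$ we have $|R|\leq C\delta(\mu)\ell\leq\eps$. So
Theorem~\ref{thm_prod} applies with $\kappa=\cO(\delta(\mu)\loge)$. The tails
of the two integrals are exponentially small, and negligible
by~\eqref{Zbounds}.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm_pitch}]
Write $y=(s,v)$, where $s$ is the soft coordinate. Let $\sigma=1$ in the
transversal case and $\sigma=-1$ in the longitudinal case. We look for a chart
in which
\begin{equation}\label{soft}
V\circ\ph(s,v)=V(z)+\sigma U(s)+\tfrac12\textstyle\sum_j\mu_jv_j^2+R\;,
\end{equation}
the sum running over the other directions. Then $U$ is a summand of $\uperp$ in
the first case and equals $\upar$ in the second. In both cases $u$ is
comparable to $U(s)+|v|^2$, and the integrals over $v$ are Gaussian. The
theorem will therefore follow from~\eqref{crit} and
\begin{equation}\label{softint}
\int_\R\e^{-U(s)/\eps}\dd s
=\sqrt{\frac{2\pi\eps}{\mu+(2\eps C_4)^{1/2}}}\;\Psi(\alpha)
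\bigl[1+\cO(\delta(\mu))\bigr]\;.
\end{equation}
We use two classical integrals, which are parabolic cylinder functions
(see~\cite[\S\S12.5, 12.7]{DLMF}):
\begin{equation}\label{Bessel}
\int_\R\e^{-(y^4+\alpha y^2)/2}\dd y
=\sqrt{\frac{2\pi}{1+\alpha}}\,\Psi_+(\alpha)\;,\qquad
\int_\R\e^{-(y^2-\alpha/4)^2/2}\dd y
=\sqrt{\frac{2\pi}{1+\alpha}}\,\Psi_-(\alpha)\;.
\end{equation}

\smallskip\noindent
\emph{The case $\lambda\geq0$.} Take the normal-form chart, $r=|y|$ and
$U=\frac12\mu s^2+C_4s^4$. Then $|y|^4\leq Cu$, and $u<\ell$ implies
$s^2\leq C\min\{\ell/\mu,\ell^{1/2}\}$ and $|v|^2\leq C\ell$. This
gives~\eqref{crit}. The substitution $s=(\eps/2C_4)^{1/4}y$
gives~\eqref{softint}, with no error.

\smallskip\noindent
\emph{The case $\lambda<0$.} The normal-form chart distorts lengths at $z_\pm$
by an amount which need not vanish with $\eps$. We use it only to locate these
points, and then build a chart with orthogonal derivative at both of them.

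In the normal-form chart, the equation $\nabla_v(V\circ\ph)=0$ gives
$v=\cO(s^4)$. The remaining equation is $\lambda s+4C_4s^3+\cO(s^4)=0$, and its
remainder has derivative $\cO(|s|^3)$. So there are exactly two small
stationary points besides $0$. The Hessian of $V\circ\ph$ at these points
differs by $\cO(|\lambda|^{3/2})$ from a diagonal matrix with soft entry
$2\sigma|\lambda|$. It is congruent to $\nabla^2V(z_\pm)$ by a matrix within
$\cO(|\lambda|^{1/2})$ of an orthogonal one. Hence, in orthonormal coordinates
whose first axis is the soft direction at $0$, we have $z_\pm=(\pm s_0,v_0)$
and
\begin{equation}\label{location}
s_0^2=\frac{|\lambda|}{4C_4}\bigl[1+\cO(|\lambda|^{1/2})\bigr]\;,\qquad
\mu=2|\lambda|\bigl[1+\cO(|\lambda|^{1/2})\bigr]\;.
\end{equation}

Let $T=\bigl(\begin{smallmatrix}\omega&\xi^T\\ \zeta&M\end{smallmatrix}\bigr)$
be an orthogonal matrix of eigenvectors of $\nabla^2V(z_+)$, with the soft one
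first and $\omega>0$. The soft eigenvalue is separated from the others, and
$\nabla^2V(z_+)=\nabla^2V(0)+\cO(s_0)$. Therefore $|\xi|=|\zeta|=\cO(s_0)$. Put
$s_*=s_0/\omega$ and $X=s^2-s_*^2$, and define the new chart by
\[
\ph(s,v)=\Bigl(\omega s+\frac s{s_*}\,\xi\cdot v\;,\;\;
v_0+\frac X{2s_*}\,\zeta+Mv\Bigr)\;.
\]
This quadratic map has bounded coefficients and commutes with the reflection.
It satisfies $\ph(s_*,0)=z_+$ and $\mathrm D\ph(s_*,0)=T$. If $r$ is the
distance to $\{(\pm s_*,0)\}$, then $G=\Id+\cO(r)$.

The function $W=V\circ\ph-V(z)$ is even in $s$. At $(\pm s_*,0)$ it vanishes
together with its gradient, and its Hessian is diagonal, with entries
$\sigma\mu$ and $\mu_j$. So $W(s,0)$ and $\nabla_vW(s,0)$ have double zeros at
$\pm s_*$. By Newton's interpolation formula, a $\mathcal C^4$ function with
these zeros equals $X^2$ times a fourth divided difference. That factor is
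bounded in terms of the $\mathcal C^4$ norm, and Lipschitz in terms of the
$\mathcal C^5$ norm, uniformly in $s_*$. For $W(s,0)$, its value at $\pm s_*$
is $\sigma C_*$, where $C_*=\mu/8s_*^2$. Thus
\[
W(s,0)=[\sigma C_*+\cO(r)]X^2\;,\quad\nabla_vW(s,0)=\cO(X^2)\;,\quad
\nabla_v^2W(s,0)=\operatorname{diag}(\mu_j)+\cO(r)\;.
\]
Taylor's formula in $v$ now gives~\eqref{soft} with $U=C_*X^2$ and
$|R|\leq Cr(X^2+|v|^2)$. Moreover, $r_0=\bigl||s|-s_*\bigr|$ satisfies
$r_0\max\{r_0,s_*\}\leq|X|$, and $s_*^2$ is comparable to $\mu$. So $u<\ell$
implies $r\leq C\delta(\mu)$, and~\eqref{crit} holds.

Since $U=C_*(s^2-\mu/8C_*)^2$, rescaling the second integral in~\eqref{Bessel}
gives~\eqref{softint} exactly, but with $C_*$ in place of $C_4$. Explicitly,
\[
\int_\R\e^{-U/\eps}\dd s=2\pi\sqrt{\eps/\mu}\;\beta^{1/2}\e^{-\beta}
\bigl[I_{-1/4}+I_{1/4}\bigr](\beta)\;,\qquad
\beta=\frac{\mu^2}{128\,\eps C_*}\;.
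\]
The logarithm of the right-hand side has derivative $\cO(1/(1+\beta))$ with
respect to $\log\beta$. For small $\beta$ this follows from the power series of
$I_\nu$, and for large $\beta$ from
$I_\nu'/I_\nu=1-1/(2\beta)+\cO(\beta^{-2})$, see~\cite[\S10.40]{DLMF}.
By~\eqref{location}, $C_*=C_4[1+\cO(\mu^{1/2})]$. Replacing $C_*$ by $C_4$ thus
causes a relative error $\cO(\mu^{1/2}/(1+\mu^2/\eps))$, which is
$\cO(\delta(\mu))$.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm_double}]
Take the normal-form chart, $r=|y|$ and $\upar=\frac12|\lambda_1|y_1^2$. Let
$\uperp$ be the sum of the other terms of~\eqref{nfD} minus its minimum, which
we add to $V(0)$ to obtain $H$. This shift does not affect
$\Zperp\e^{-H/\eps}$. Since $\lambda_2^2\leq\ell$ whenever $\lambda_2<0$, we
have $|y|^4\leq C(u+\ell)$. For $\lambda_2>0$ we also have
$\lambda_2|y|^2\leq Cu$. So~\eqref{crit} holds with $\mu=\lambda_2$. The claim
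follows from Lemma~\ref{lem_unif} and
\[
\int_0^\infty\e^{-(\lambda_2\rho^2/2+k\rho^4)/\eps}\rho\dd\rho
=\Bigl(\frac\eps{2k}\Bigr)^{1/2}
\Theta\Bigl(\frac{\lambda_2}{(2\eps k)^{1/2}}\Bigr)\;.\qedhere
\]
\end{proof}

\subsection{Transition times}

This is the only place where the diffusion itself enters. We need two textbook
facts.
\begin{enumerate}
\item[(a)] The infimum in~\eqref{Dirichlet} is attained by the equilibrium
potential $h$, which takes values in $[0,1]$. The function
$m(y)=\E^y\{\tau_B\}$ solves $\eps\Delta m-\nabla V\cdot\nabla m=-1$ outside
$B$. There is a probability measure $\nu$ on $\partial A$ such that
\begin{equation}\label{magic}
\capa_A(B)\int m\dd\nu=\int h\,\e^{-V/\eps}\dd y\;,
\end{equation}
see~\cite[Chapter~7, in particular Corollary~7.30]{BdH}.
\item[(b)] If $f\geq0$ solves $\Delta f-\beta\cdot\nabla f=-1$ in the unit
ball, then $|\nabla f|\leq C(f(0)+1)$ on $\cB_{1/2}(0)$, where $C$ depends only
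on $d$ and the $\mathcal C^1$ norm of the vector field $\beta$. This combines
Harnack's inequality with the interior Schauder
estimate~\cite[Theorems~8.17, 8.18 and~6.2]{GT}.
\end{enumerate}

\begin{proof}[\sc Proof of Theorem~\ref{thm_time}]
As in~\cite{BEGK,WZ}, we apply~\eqref{magic} with $A=\cB_\eps(x)$. Take a neck
between a small fixed ball $A_0$ around $x$ and $B$, and normalise $H=0$.
By~\eqref{prod} and~\eqref{Zbounds}, $\Phi(h)=\capa_A(B)\leq C$.

Lemma~\ref{lem_P} on $U_-$ shows that $\int_{A_0}(1-h)$ is exponentially small.
By Laplace's method, the contribution of $A_0$ to the right-hand side
of~\eqref{magic} is therefore
\begin{equation}\label{Laplace}
\frac{(2\pi\eps)^{d/2}}{\sqrt{\det\nabla^2V(x)}}\,\e^{-V(x)/\eps}
\bigl[1+\cO(\eps^{1/2})\bigr]\;.
\end{equation}

We show that the rest is exponentially smaller. By~\eqref{notrap}, the compact
set $\{V\leq V(x)\}\setminus\{x\}$ is covered by finitely many open balls $N_i$
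with the following property. Each $N_i$ lies in a bounded connected Lipschitz
domain $U_i$ with $|U_i\cap B|>0$, and $M_i=\sup_{U_i}V$ satisfies
\begin{equation}\label{cover}
M_i\leq\inf\nolimits_{N_i}V-V(x)-c<0\;.
\end{equation}
Outside $A_0$ and the $N_i$ we have $V\geq V(x)+c$, so this region is
negligible by~\eqref{confining}. On $N_i$ we use the classical truncation
argument. For $0<s\leq1$, let $h_s=\min\{h,s\}$. The function $h_s-sh$ vanishes
on $A\cup B$, and is therefore $\Phi$-orthogonal to the minimiser $h$. This
gives $\Phi(h_s)=s\Phi(h)$. Applying Lemma~\ref{lem_P} to $h_s$ on $U_i$, we
get
\[
\bigl|N_i\cap\{h\geq s\}\bigr|\leq\frac1{s^2}\int_{U_i}h_s^2\dd y
\leq\frac{C\,\e^{M_i/\eps}}{\eps s}\;.
\]
Integrate this bound over $s\in[\e^{M_i/\eps},1]$, and use the bound $|N_i|$
for smaller $s$. The result is $\int_{N_i}h\leq C\eps^{-2}\e^{M_i/\eps}$.
By~\eqref{cover}, $N_i$ contributes at most
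$C\eps^{-2}\e^{-[V(x)+c]/\eps}$. Hence the whole right-hand side
of~\eqref{magic} is given by~\eqref{Laplace}. In particular, $\int m\dd\nu$ is
exponentially large.

Finally, apply (b) to $f(y)=m(x+\sqrt\eps\,y)$. Its drift
$\beta(y)=\eps^{-1/2}\nabla V(x+\sqrt\eps\,y)$ is bounded in $\mathcal C^1$,
because $\nabla V(x)=0$. We obtain $|m-m(x)|\leq C\eps^{1/2}(m(x)+1)$ on $A$.
Thus $m(x)=[1+\cO(\eps^{1/2})]\int m\dd\nu$, which is~\eqref{time}.

In the setting of Section~\ref{sec_bif}, choose $A_0$, $N_i$ and $U_i$ for
$\gamma^\star$. The minimum $x$ and the height $H$ vary continuously, so the
inequalities above persist, with a smaller $c$, for nearby $\gamma$. The
estimate is therefore uniform.
\end{proof}

\begin{thebibliography}{BEGK04}
\small

\bibitem[AJ22]{AJ} B.~Avelin and V.~Julin, \emph{A note on the capacity
estimate in metastability for generic configurations}, arXiv:2210.08787.

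\bibitem[AJV23]{AJV} B.~Avelin, V.~Julin and L.~Viitasaari, \emph{Geometric
characterization of the Eyring--Kramers formula}, Comm. Math. Phys.
\textbf{404} (2023); arXiv:2206.13206.

\bibitem[Ber20]{Ber} N.~Berglund, \emph{An Eyring--Kramers law for slowly
oscillating bistable diffusions}, arXiv:2007.08443.

\bibitem[BG10]{BG} N.~Berglund and B.~Gentz, \emph{The Eyring--Kramers law for
potentials with nonquadratic saddles}, Markov Process. Related Fields
\textbf{16} (2010), 549--598; arXiv:0807.1681.

\bibitem[BEGK04]{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein,
\emph{Metastability in reversible diffusion processes I. Sharp asymptotics for
capacities and exit times}, J. Eur. Math. Soc. \textbf{6} (2004), 399--424.

\bibitem[BdH15]{BdH} A.~Bovier and F.~den Hollander, \emph{Metastability: a
potential-theoretic approach}, Springer, 2015.

\bibitem[Del24]{Del} L.~Delande, \emph{Sharp spectral gap for some degenerate
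Witten Laplacians}, arXiv:2410.21899.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem[Eyr35]{Eyr} H.~Eyring, \emph{The activated complex in chemical
reactions}, J. Chem. Phys. \textbf{3} (1935), 107--115.

\bibitem[FW98]{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random
perturbations of dynamical systems}, 2nd ed., Springer, 1998.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Springer, 2001.

\bibitem[HKN04]{HKN} B.~Helffer, M.~Klein and F.~Nier, \emph{Quantitative
analysis of metastability in reversible diffusion processes via a Witten
complex approach}, Mat. Contemp. \textbf{26} (2004), 41--85.

\bibitem[Kra40]{Kra} H.~A. Kramers, \emph{Brownian motion in a field of force
and the diffusion model of chemical reactions}, Physica \textbf{7} (1940),
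284--304.

\bibitem[MS14]{MS} G.~Menz and A.~Schlichting, \emph{Poincar\'e and logarithmic
Sobolev inequalities by decomposition of the energy landscape}, Ann. Probab.
\textbf{42} (2014), 1809--1884.

\bibitem[Seo18]{Seo} I.~Seo, \emph{Condensation of non-reversible zero-range
processes}, arXiv:1801.05934.

\bibitem[WZ26]{WZ} Y.~Wang and L.~Zhu, \emph{An Eyring--Kramers formula for
singular wells}, arXiv:2611.14603.

\bibitem[Why58]{Why} G.~T. Whyburn, \emph{Topological analysis}, Princeton
University Press, 1958.

\end{thebibliography}

\end{document}
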